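\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Intro}{}[section]
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\tW}{\widetilde W}
\newcommand{\gm}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\bs}{\mathbf s}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\gen}{\mathrm{gen}}
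\newcommand{\st}{\mathrm{st}}
\newcommand{\ssc}{\mathrm{sc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Distant walls and depth zero $L$-packets]
{Distant walls and characters of depth zero $L$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov and Varshavsky expressed the characters in certain cuspidal
depth zero $L$-packets of a reductive group over $\fq((t))$, and their
endoscopic combinations, through the homology of affine Springer fibers.
Their proof uses a global theorem of Yun and an injectivity theorem that
occupies a separate paper. We give a short local proof that uses neither
and works in every characteristic. The main step shows that a simple
reflection identifies the homology of the parts of an affine Springer fiber
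in two adjacent Schubert cells, once the wall between the cells is far from
the origin. This follows from Hensel's lemma and a computation in rank one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{Intro}
{\bf The goal of this work.}
Put $F=\fq((t))$, $k=\ov{\mathbb F}_q$ and $K=k((t))$, and let $G$ be a
connected reductive group over $F$ that splits over $K$.

By a theorem of Lusztig, a Deligne--Lusztig character of a finite reductive
group is a trace of Frobenius on the cohomology of Springer fibers. The main
theorem of Bezrukavnikov and Varshavsky \cite{BV1} is an analog for $G(F)$.
It is proved there when the characteristic $p$ of $F$ exceeds twice the
Coxeter number. We give a simpler proof, which places no condition on $p$.

Below, $\cO_F$ and $\cO$ are the rings of integers of $F$ and $K$, $\si$ is
the arithmetic Frobenius, and all coefficients lie in
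$E=\ov{\mathbb Q}_\ell$ with $\ell\ne p$.
\end{Intro}

\begin{Intro}
{\bf The $L$-packets} (see \cite{KV,DR}).

\smallskip
(a) Let $T\subseteq G$ be an elliptic maximal torus that splits over $K$,
with reduction $\ov T$ over $\fq$. Let $\theta$ be a character of $T(F)$
whose restriction to $T(\cO_F)$ comes from a character $\ov\theta$ of
$\ov T(\fq)$, and whose stabilizer in $(N_G(T)/T)(F)$ is trivial. By an
{\em embedding} we always mean an $F$-embedding $\fa:T\to G$ stably conjugate
to the inclusion $\fa_0$.

\smallskip
(b) The group $\fa(T(\cO))$ lies in a unique $\si$-stable parahoric subgroup
$P_\fa\subseteq G(K)$. Let $M_\fa$ be its reductive quotient, and put
$G_\fa=P_\fa^\si$ and $\wt G_\fa=G_\fa Z(G)(F)$. Inflate the virtual
Deligne--Lusztig representation $R_{\ov T}^{\ov\theta}$ from $M_\fa(\fq)$ to
$G_\fa$, and extend it by $\theta$ on $Z(G)(F)$ to a virtual representation
$\rho_\fa$ of $\wt G_\fa$. Up to sign, $\rho_\fa$ is irreducible, and its
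compact induction $\pi_\fa$ to $G(F)$ is irreducible and cuspidal
\cite[Proposition~6.6]{MP}. Let $\chi_\fa$ be the character of $\pi_\fa$.

\smallskip
(c) For a Galois-invariant element $\ka$ of the dual torus $\widehat T$, put
\[
\chi^\ka=\sum_\fa\langle\ka,\inv(\fa_0,\fa)\rangle\,\chi_\fa,
\qquad \chi^{\st}=\chi^1.
\]
Here $\fa$ runs over embeddings up to $G(F)$-conjugacy,
$\inv(\fa_0,\fa)\in H^1(F,T)$ is the usual invariant, and the pairing is that
of Tate--Nakayama.
\end{Intro}

\begin{Intro}\label{I:geom}
{\bf The geometric side.}

\smallskip
(a) The quotients $I/I^+$ of the Iwahori subgroups of $G(K)$ by their
pro-unipotent radicals are identified, by $G^{\ssc}(K)$-conjugation, with one
torus $\ov T_G$ over $\fq$. Let $\tW\subseteq\tW_G$ be the affine and the
extended affine Weyl groups, $\La\subseteq\La_G=X_*(\ov T_G)$ their
translation lattices, and $\ov W=\tW/\La$. Let $\La_0\subseteq\La_G$ be the
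cocharacter lattice of the maximal $F$-split central torus $Z_0$. We write
$w_{I,I'}\in\tW$ for the relative position of two Iwahori subgroups.

\smallskip
(b) Every Iwahori subgroup containing $T(\cO)$ defines an isomorphism
$\varphi:\ov T\to\ov T_G$ over $k$. These isomorphisms form a $\ov W$-torsor.
Let $\cL_\theta$ be the rank one character sheaf on $\ov T$ with trace
function $\ov\theta$. Then $\cL=\bigoplus_\varphi\varphi_*\cL_\theta$ is a
$\ov W$-equivariant Weil sheaf.

\smallskip
(c) Let $\gm\in G(F)$ be compact and regular semisimple. Its affine Springer
fiber $\Fl_{G,\gm}=\{gI: g^{-1}\gm g\in I\}$ maps to $\ov T_G$ by
$gI\mapsto g^{-1}\gm g\bmod I^+$. Let $\cF=\bigoplus_\varphi\cF_\varphi$ be
the pullback of $\cL$. Let $\Fl_\gm$ be the part of $\Fl_{G,\gm}$ in the
neutral component $\Fl$ of the affine flag variety. The group
$\tW_G\rtimes\langle\si\rangle$ acts on $H_i(\Fl_{G,\gm},\cF)$
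(see~\ref{E:affine}), and it permutes the summands as it permutes the
$\varphi$'s.

\smallskip
(d) Fix $\varphi$. For an embedding $\fa$, choose an Iwahori subgroup
$I_\fa\supseteq\fa(T(\cO))$ that induces $\varphi$, and put
$u_\fa=w_{I_\fa,\si I_\fa}\si\in\tW\si$. This element fixes $\varphi$, and
another choice changes it by $\La$-conjugation. Put $u=u_{\fa_0}$. As
$\varphi$ identifies $(X_*(T),\si)$ with $(\La_G,u)$, we may regard $\ka$ as
a character of $\La_G\rtimes\langle u\rangle$ that is trivial on $u$.
\end{Intro}

\begin{Intro}
{\bf Main result.}
A trace on $H_*$ means the alternating sum of the traces on the $H_i$. The
generalized trace $\Tr_\gen$ of \cite{BV1} is constructed in Appendix~A.

\begin{Main}
Let $p$ be arbitrary, and let $\fa$ be an embedding.

\smallskip
{\rm(a)} The spaces $\bigoplus_iH_i(\Fl_\gm,\cF_\varphi)$ and
$\bigoplus_iH_i(\Fl_{G,\gm},\cF_\varphi)$ are finitely generated over
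$E[\La]$ and $E[\La_G]$ respectively, and $u_\fa$ acts locally finitely on
both.

\smallskip
{\rm(b)} Let $\fa'$ run over the $G^{\ssc}(F)$-conjugacy classes of embeddings
that are $G(F)$-conjugate to $\fa$. Then
\[
\chi_\fa(\gm)=\sum_{\fa'}\Tr_\gen\bigl(u_{\fa'},H_*(\Fl_\gm,\cF_\varphi)\bigr)
=\Tr_\gen\bigl(u_\fa,H_*(\Fl_{G,\gm},\cF_\varphi)_{\La_0}\bigr),
\]
where the generalized traces refer to $\La$ and $\La_G/\La_0$ respectively.

\smallskip
{\rm(c)} For every $\ka$ we have
$\chi^\ka(\gm)=
\Tr\bigl(u,H_*(\La_G,H_*(\Fl_{G,\gm},\cF_\varphi)\otimes\ka)\bigr)$.

\smallskip
{\rm(d)} We have
$\chi^{\st}(\gm)=\Tr\bigl(\si,H_*(\tW_G,H_*(\Fl_{G,\gm},\cF))\bigr)$.
\end{Main}

For $p$ greater than twice the Coxeter number, these are Theorems~4.4.4
and~4.4.8 of \cite{BV1}, together with the finiteness needed to state them.
As an application, \cite{BV1} combines these formulas with Yun's theorem
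\cite{Yun} to prove stability properties of $\chi^\ka$. That application is
not reproved here, and we do not remove Yun's theorem from it.
\end{Intro}

\begin{Intro}
{\bf Outline of the proof.}

\smallskip
(a) We exhaust $\Fl_\gm$ by projective subvarieties. By Lusztig's theorem,
the traces on their homology are partial sums of the formula for an induced
character. To pass to $\Fl_\gm$, we show that the direct sum of these homology
groups is finitely generated over a Rees algebra of $\La$. A Koszul complex
then expresses $\Tr_\gen$ as a weighted average of consecutive partial sums.

\smallskip
(b) Finite generation can be checked on the intersections $X_w$ of $\Fl_\gm$
with Schubert cells. Suppose that adjacent alcoves $v<vs$ are separated by a
wall far from the origin. We prove that $s$ induces an isomorphism from the
Borel--Moore homology of $X_v$ to that of $X_{vs}$. All but finitely many
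alcoves are obtained from a shorter one by a translation that crosses only
such walls, so finitely many cells generate everything.
\end{Intro}

\begin{Intro}
{\bf Comparison with \cite{BV1} and other works.}

\smallskip
(a) The plan of counting points on truncations and passing to the limit
through a Rees module is due to \cite{BV1}. So are the generalized trace and,
in essence, Lemmas~\ref{L:filt} and~\ref{L:emb}. Three ingredients of that
paper are no longer needed.

The first is Yun's theorem, proved using the Hitchin fibration, along with its
transfer from Lie algebras to groups \cite[Appendix~B]{BV1}. It is replaced by
Proposition~\ref{P:wall}. The second is the main theorem of \cite{BV2}, that
the homology of a sufficiently regular truncation injects into that of
$\Fl_\gm$. We let the Rees algebra act on the homology of the truncations
itself, instead of on its image, so the question does not arise. The third is
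localization in equivariant $K$-theory, which the Koszul complex replaces.

No result of \cite{BV1} or \cite{BV2} is assumed. Beyond standard structure
theory and $\ell$-adic cohomology, we use two classical results,
Theorems~\ref{T:lus} and~\ref{T:hc}.

\smallskip
(b) Lemma~\ref{L:hensel} is an integral form of Harish-Chandra's submersion
principle \cite{HC}. Proposition~\ref{P:wall} has two precursors. One is the
cancellation of distant Schubert cells, after averaging over a congruence
subgroup, in \cite{BKV}. The other is the constancy of Hessenberg varieties on
clans of alcoves, for homogeneous elements \cite{VV,OY}. The rank one step is
close to the description of simple reflections in \cite{KL}.

\smallskip
(c) Finiteness in families is studied in \cite{Bo,BoKV}. A footnote in
\cite{BV1} announces a local proof that $H_i(\Fl_{G,\gm},\cF)$ is finitely
generated. We have not seen that proof, and claim no priority for a local
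proof of that statement.
\end{Intro}

\begin{Intro}
{\bf Notation and conventions.}
Functors on sheaves are derived. We take schemes to be reduced and ignore
universal homeomorphisms. In this sense $\Fl$ is the affine flag variety of
$G^{\ssc}$, and its points are the Iwahori subgroups of $G(K)$. The homology
of a projective variety is the dual of its cohomology, with the contragredient
action. Thus the trace of $\si$ on $H_i$ is that of the geometric Frobenius on
$H^i$. The homology of an ind-variety is the direct limit over closed
subvarieties.

We write $l$ for the length on $\tW$, and put
$\tW^{\le n}=\{w:l(w)\le n\}$ and $[w]=\{x:x\le w\}$. The letters $J,J'$ denote
sets of simple affine reflections that generate finite groups $W_J,W_{J'}$.
\end{Intro}

\begin{Intro}
{\bf Plan of the paper.}
Section~1 sets up the Springer action on truncations. Section~2 treats distant
walls, and Section~3 deduces finite generation. Section~4 proves the Main
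Theorem, using the algebra collected in Appendix~A.
\end{Intro}

\section{Springer actions and truncations}

\subsection{The Springer action}

\begin{Emp}\label{E:finite}
{\bf The finite-dimensional case.}
Let $M$ be a connected reductive group over $k$, with abstract Cartan $T_M$
and Weyl group $W_M$. Let $\wt M$ be the variety of pairs $(m,B)$, where $B$
is a Borel subgroup containing $m$, and let $\nu:\wt M\to M$ be the
projection. Let $\cF_M$ be the pullback to $\wt M$ of a $W_M$-equivariant
local system $\cL$ on $T_M$. Over the regular semisimple locus $\nu$ is a
$W_M$-torsor, so $W_M$ acts on $\nu_*\cF_M$ there. Since $\nu$ is small, the
action extends uniquely to $M$, and it is equivariant for conjugation.
\end{Emp}

The next theorem is due to Lusztig \cite[Propositions~8.15 and~9.2]{Lu1}; see
\cite[Theorem~5.5]{Sh} for arbitrary $q$.

\begin{Thm}\label{T:lus}
Let $M$ and a maximal torus $\ov T\subseteq M$ be defined over $\fq$, and let
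$\ov\theta$ be a character of $\ov T(\fq)$. Take
$\cL=\bigoplus_B(\varphi_B)_*\cL_\theta$, where $B$ runs over the Borel
subgroups containing $\ov T$ and $\varphi_B:\ov T\to T_M$ is the associated
isomorphism. Then $w_{B,\si B}\si$ defines a Weil structure on the summand of
$\nu_*\cF_M$ indexed by $B$, and its trace function is the character of
$R_{\ov T}^{\ov\theta}$.
\end{Thm}

\begin{Emp}\label{E:affine}
{\bf The affine case} (following \cite{Lu2}).

\smallskip
(a) Let $\Fl_J$ be the ind-variety of parahoric subgroups of type $J$, and let
$\Fl_{J,\gm}$ consist of those containing $\gm$. Fix $P\in\Fl_J$ and put
$M=P/P^+$. The projection $\pi_J:\Fl_\gm\to\Fl_{J,\gm}$ is the pullback of
$[\wt M/M]\to[M/M]$ along $gPg^{-1}\mapsto g^{-1}\gm g\bmod P^+$, where
$g\in G^{\ssc}(K)$. By proper base change, $W_J=W_M$ acts on $\pi_{J*}\cF$.
These actions are compatible with enlarging $J$, as one checks over the
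regular semisimple locus of the larger $M$.

\smallskip
(b) Every Coxeter relation of $\tW$ lies in some $W_J$. Hence $\tW$ acts on
$H_i(\Fl_\gm,\cF)$, and likewise over each component of the affine flag
variety of $G$. The Frobenius $\si$ and the group $\Omega\subseteq\tW_G$ of
elements of length zero act by transport of structure. This defines the action
in~\ref{I:geom}(c). Since $\Omega\simeq\La_G/\La$ permutes the components
simply transitively, we get
\begin{equation}\label{Eq:ind}
H_i(\Fl_{G,\gm},\cF_\varphi)=\ind_\La^{\La_G}H_i(\Fl_\gm,\cF_\varphi).
\end{equation}
\end{Emp}

\subsection{Truncations}

\begin{Emp}
{\bf Notation.}
Fix an Iwahori subgroup $I$, and let $\Fl^w=IwI/I$ for $w\in\tW$.

\smallskip
(a) For $D\subseteq\tW$ put $\Fl^D=\bigcup_{w\in D}\Fl^w$ and
$X_D=\Fl^D\cap\Fl_\gm$. When $D$ is finite and $\Fl^D$ is locally closed, put
$H_D=\bigoplus_iH^i_c(X_D,\cF)^*$. We write $X_w$ and $H_w$ when $D=\{w\}$.

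\smallskip
(b) An {\em ideal} is a finite subset $\Si\subseteq\tW$ that is closed
downward in the Bruhat order. Then $X_\Si$ is projective. For ideals
$\Si'\subseteq\Si$, the space $H(\Si,\Si')=H_{\Si\smallsetminus\Si'}$ is the
relative homology of $(X_\Si,X_{\Si'})$. It is covariant for inclusions of
pairs, and with $H(\Si)=H(\Si,\emptyset)$ the sequence
\begin{equation}\label{Eq:exact}
H(\Si')\to H(\Si)\to H(\Si,\Si')
\end{equation}
is exact.

\smallskip
(c) If $\Si$ is an ideal, so are $\Si W_J$ and $W_J\Si$, by the lifting
property \cite[Proposition~2.2.7]{BB}. If $\Si$ and $\Si'$ are right
$W_J$-stable, then $X_\Si$ and $X_{\Si'}$ are preimages under $\pi_J$. So
$W_J$ acts on $H(\Si,\Si')$, naturally in such pairs.
\end{Emp}

\begin{Emp}
{\bf Construction.}
For a simple reflection $s$, let
\[
a_s:H(\Si,\Si')\to H(\Si[s],\Si'[s])
\]
be the map induced by inclusion, followed by the action of $s$. For a word
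$\bs=(s_1,\dots,s_r)$ put $[\bs]=[s_1]\cdots[s_r]$ and
$a_\bs=a_{s_r}\circ\dots\circ a_{s_1}$. The map $a_\bs$ takes values in
$H(\Si[\bs],\Si'[\bs])$ and commutes with inclusions of pairs.
\end{Emp}

\begin{Lem}\label{L:word}
For $w\in\tW$ there is a map $a_w:H(\Si,\Si')\to H(\Si[w],\Si'[w])$ such that,
for every word $\bs$ with product $w$, the map $a_\bs$ is $a_w$ followed by the
map induced by $[w]\subseteq[\bs]$. In the limit over $\Si$, with
$\Si'=\emptyset$, the map $a_w$ becomes the action of $w^{-1}$.
\end{Lem}

\begin{proof}
For a reduced word we have $[\bs]=[w]$. Any word for $w$ can be turned into
any given reduced word by braid moves and deletions of subwords $(s,s)$
\cite[Theorem~3.3.1]{BB}. Both sides of a braid relation in $J=\{s,s'\}$ have
$[\bs]=W_J$. Both give the map to $H(\Si W_J,\Si'W_J)$ induced by inclusion,
followed by the same element of $W_J$. Finally, $a_{(s,s)}$ is induced by
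inclusion.
\end{proof}

\section{Crossing a distant wall}

In Sections~2 and~3, $\gm$ is any regular semisimple element of $G(K)$ that
lies in $I$, and $\cL$ is any $\ov W$-equivariant local system on $\ov T_G$.

\subsection{The submersion principle}

\begin{Emp}
{\bf Set up.}
As $G$ splits over $K$, we may view it as a group over $k$ in such a way that
$I\subseteq G(\cO)$ is the preimage of a Borel subgroup of $G$. Let $S$ be a
maximal torus of that Borel subgroup. For a smooth subgroup $L\subseteq G$ over
$k$ and a ring $A=A_0[[t]]$, where $A_0$ is a $k$-algebra, let $L_m(A)$ be the
kernel of $L(A)\to L(A/t^m)$.

The affine roots are the functions $\alpha+m$ on the apartment of $S$, with
root subgroups $y\mapsto x_\alpha(t^my)$. Let $\Delta$ be the alcove of $I$.
Each wall is the zero set of a unique affine root $\alpha+m$ that is positive
on $\Delta$. We call $m\ge0$ the {\em level} of the wall.
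\end{Emp}

\begin{Lem}\label{L:hensel}
There is an integer $c\ge0$, depending on $\gm$, with the following property.
Let $B\supseteq S$ be a Borel subgroup over $k$, let $A=A_0[[t]]$, let
$h\in G(A)$, and let $m>2c$. Then every element of $h^{-1}\gm h\,G_m(A)$ has
the form
\[
(hg)^{-1}\gm(hg)\,b\qquad\text{with }g\in G_1(A),\ b\in B_1(A).
\]
\end{Lem}

\begin{proof}
Put $\delta=h^{-1}\gm h$ and $\fg=\Lie G$.

\smallskip\noindent{\bf Step 1.}
We find $c$ such that, for every $\cO$-algebra $A$ and every $h\in G(A)$,
\begin{equation}\label{Eq:subm}
t^c\fg(A)\subseteq(1-\Ad\delta^{-1})\fg(A)+(\Lie B)(A).
\end{equation}
Suppose first that $A=\ov K$. The image $\mathfrak r$ of $1-\Ad\delta^{-1}$ is
the sum of the root spaces of the maximal torus $S'$ containing $\delta$. The
Borel subgroups $B'$ with $\mathfrak r+\Lie B'\ne\fg$ form a closed
$S'$-stable subset of the flag variety. It has no $S'$-fixed point, so it is
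empty by Borel's fixed point theorem.

Now let $A=\cO[G]$ and let $h$ be the universal point. The quotient of
$\fg(A)$ by the right side of \eqref{Eq:subm} is a finitely generated
$A$-module. By the previous paragraph it vanishes on the generic fiber, so
some $t^c$ kills it. The general case follows by base change. There are
finitely many $B$, so one $c$ serves for all of them.

\smallskip\noindent{\bf Step 2.}
Let $\epsilon\in\delta G_m(A)$, and put $j=m-c$, so that $j\ge1$ and $2j>m$. By
\eqref{Eq:subm}, the class of $\delta^{-1}\epsilon$ in
$G_j(A)/G_{2j}(A)\simeq t^j\fg(A)/t^{2j}\fg(A)$ has the form
$t^j\bigl((1-\Ad\delta^{-1})\xi+\eta\bigr)$ with $\xi\in\fg(A)$ and
$\eta\in(\Lie B)(A)$. Lift $t^j\xi$ to $g\in G_j(A)$ and $t^j\eta$ to
$b\in B_j(A)$. Then
\[
\epsilon b^{-1}\in g^{-1}\delta g\,G_{m+1}(A).
\]
Repeat this with $(hg,\epsilon b^{-1},m+1)$ in place of $(h,\epsilon,m)$. The
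products of the successive $g$'s and of the successive $b$'s converge, and
their limits are the required elements.
\end{proof}

\subsection{Application to adjacent Schubert cells}

If $s$ is a simple reflection and $v<vs$, then $X_v$ is closed in
$X_{\{v,vs\}}$, with open complement $X_{vs}$.

\begin{Prop}\label{P:wall}
Let $v<vs$, and suppose that the wall between $v\Delta$ and $vs\Delta$ has
level $m>2c$. Then the composition
\begin{equation}\label{Eq:wall}
H_v\longrightarrow H_{\{v,vs\}}\overset{s}{\longrightarrow}H_{\{v,vs\}}
\longrightarrow H_{vs}
\end{equation}
is an isomorphism.
\end{Prop}

\begin{proof}
Let $\alpha+m$ be the affine root of the wall. It is positive on $v\Delta$.
Let $I_v=vIv^{-1}$, and let $P\supset I_v$ be the parahoric subgroup of the
common face of the two alcoves. The group $M=P/P^+$ has semisimple rank one.
It has the Borel subgroup $\ov B=I_v/P^+=SU$, where $U$ consists of the images
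$e(y)$ of $x_\alpha(t^my)$, $y\in k$.

Let $B\supseteq S$ be the Borel subgroup of $G$ whose roots are positive on
$v\Delta$. For each such root $\beta$, the function $\beta+1$ is positive on
the closure of $v\Delta$. Hence $B_1(\cO)\subseteq P^+$.

Choose $N\ge1$ with $G_N:=G_N(\cO)\subseteq P^+$, and define
\[
Y=\{h\in I^+/G_N: h^{-1}\gm h\in I_v\},\qquad
r:Y\to\ov B,\quad r(h)=h^{-1}\gm h\bmod P^+.
\]
The map $f:Y\to X_v$, $h\mapsto hvI$, is a base change of the orbit map
$I^+/G_N\to\Fl^v$. So it is a trivial fibration in affine spaces.

\smallskip\noindent{\bf Step 1.}
{\em With $Z=r^{-1}(S)$, there is a Cartesian square}
\begin{equation}\label{Eq:square}
\begin{CD}
Y @>r>> \ov B\\
@VVV @VV{\mathrm{pr}}V\\
Z @>r>> S.
\end{CD}
\end{equation}
Let $A=k[G\times\mathbb A^1][[t]]$, and let $(h,y)\in G(A)\times A$ be the
universal point. Lemma~\ref{L:hensel} gives $g\in G_1(A)$ and $b\in B_1(A)$
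with
\begin{equation}\label{Eq:move}
h^{-1}\gm h\;x_\alpha(t^my)=(hg)^{-1}\gm(hg)\,b.
\end{equation}
The point $(hg,y)$ defines an $\cO$-algebra endomorphism of $A$. It is the
identity modulo $t$, hence an automorphism. So it induces an automorphism of
the $k$-variety $G(\cO/t^N)\times\cO/t^N$ that preserves $y$ and $h\bmod t$.
This restricts to an automorphism $(h,y)\mapsto(\phi_y(h),y)$ of
$I^+/G_N\times\mathbb A^1_k$.

In \eqref{Eq:move} we have $x_\alpha(t^my)\in I_v$, and the values of $b$ lie
in $P^+$. Therefore $\phi_y(h)\in Y$ if and only if $h\in Y$, and in that case
\[
r(\phi_y(h))=r(h)\,e(y).
\]
It follows that $(h,y)\mapsto\phi_y(h)$ is an isomorphism
$Z\times\mathbb A^1\to Y$. Its inverse sends a point $h'$ with $r(h')\in Se(y)$
to $(\phi_y^{-1}(h'),y)$. This gives \eqref{Eq:square}.

\smallskip\noindent{\bf Step 2.}
{\em A computation in rank one.}
In the notation of~\ref{E:finite}, the variety $\nu^{-1}(\ov B)$ is the union of
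the closed subset $\{(b,\ov B)\}\simeq\ov B$ and its open complement $O$.
Consider the morphism of complexes on $\ov B$
\[
\partial:\nu_!(\cF_M|_O)\longrightarrow(\nu_*\cF_M)|_{\ov B}
\overset{s}{\longrightarrow}(\nu_*\cF_M)|_{\ov B}
\longrightarrow\cF_M|_{\ov B}.
\]
We claim that $\mathrm{pr}_!\partial$ is an isomorphism.

The group $U$ acts simply transitively on the Borel subgroups other than
$\ov B$, and the opposite one meets $\ov B$ in $S$. Hence $O$, like $\ov B$, is
isomorphic to $S\times\mathbb A^1$ over $S$. On both varieties $\cF_M$ is
pulled back from a local system on $S$. So $\mathrm{pr}_!\partial$ is a
morphism of local systems on $S$, placed in degree $2$. As $S$ is connected, it
is enough to check the claim at one point $x\in S$. Take $x$ regular. Then
every element of $xU$ is regular semisimple. Its fiber under $\nu$ consists of
one point of $\ov B$ and one of $O$, and $s$ exchanges them. Thus $\partial$ is
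an isomorphism on $xU$, which proves the claim.

\smallskip\noindent{\bf Step 3.}
{\em Conclusion.}
Each fiber of $\Fl^{\{v,vs\}}\to\Fl_{\{s\}}$ is a projective line with exactly
one point in $\Fl^v$. This gives an $I$-equivariant retraction onto $\Fl^v$.
Since $\gm\in I$, it restricts to a map $\pi:X_{\{v,vs\}}\to X_v$. The
transpose of \eqref{Eq:wall} is obtained by applying $H^*_c(X_v,-)$ to
\[
\partial':\pi_!(\cF|_{X_{vs}})\longrightarrow\pi_*\cF
\overset{s}{\longrightarrow}\pi_*\cF\longrightarrow\cF|_{X_v}.
\]
By the construction of the action in~\ref{E:affine}(a), we have
$f^*\partial'\simeq r^*\partial$. By Steps~1 and~2 and base change, the
$!$-pushforward of $r^*\partial$ to $Z$ is an isomorphism. Hence so is
$H^*_c(Y,f^*\partial')$, and this is a shift of $H^*_c(X_v,\partial')$.
\end{proof}

\section{Finiteness of homology}

\subsection{Rees modules}

\begin{Emp}\label{E:rees}
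{\bf Notation.}

\smallskip
(a) Let $R\subseteq E[\La][z]$ be the span of the monomials $\la z^d$ with
$l(\la)\le d$, graded by $d$. We have $R_0=E$ and $R/(z-1)=E[\La]$. Since
$l(\la)=\sum_{\alpha>0}|\langle\alpha,\la\rangle|$, these monomials are the
lattice points of a rational polyhedral cone. By Gordan's lemma $R$ is a
finitely generated algebra, hence Noetherian. The length on $\La$ is
$\ov W$-invariant, so $\ov W$ acts on $R$.

\smallskip
(b) A {\em filtration} is a sequence of ideals
$\Si_0\subseteq\Si_1\subseteq\cdots$ with
$\Si_n[\la]\subseteq\Si_{n+l(\la)}$ for all $n$ and all $\la\in\La$. The
sequences $(\tW^{\le n+j})_n$ are filtrations, and so is the intersection of
two filtrations.

\smallskip
(c) For filtrations $\Si'_\bullet\subseteq\Si_\bullet$, let $\la z^d$ act on
$\bigoplus_nH(\Si_n,\Si'_n)$ by $a_{\la^{-1}}$, followed by the map to degree
$n+d$ induced by inclusion. By Lemma~\ref{L:word} this defines a graded
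$R$-module, functorially in the pair of filtrations.
\end{Emp}

\begin{Lem}\label{L:filt}
For all $J$ and $J'$, the ideals $W_{J'}\tW^{\le n}W_J$ form a filtration.
\end{Lem}

\begin{proof}
It is enough to show that $W_J[\la]\subseteq\tW^{\le l(\la)}W_J$. Let $y\la$,
with $y\in W_J$, be the longest element of $W_J\la$. The ideal $[y\la]$ is left
$W_J$-stable and contains $\la$, so it contains $W_J[\la]$. On the other hand,
$y\la=(y\la y^{-1})y$ lies in the ideal $\tW^{\le l(\la)}W_J$.
\end{proof}

\subsection{Finite generation}

Each Schubert cell of dimension $n$ is open and closed in the union of all
cells of that dimension. So we have a graded $R$-module
\[
\cE=\bigoplus_nH(\tW^{\le n},\tW^{\le n-1})=\bigoplus_{w\in\tW}H_w.
\]

\begin{Lem}\label{L:cells}
The $R$-module $\cE$ is finitely generated.
\end{Lem}

\begin{proof}
For a simple reflection $s$, the map $a_s$ followed by inclusion gives a map
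$\cE_n\to\cE_{n+1}$. It passes through
$H(\tW^{\le n}[s],\tW^{\le n-1}[s])=\bigoplus_vH_{\{v,vs\}}$, where $v$ runs
over the elements of length $n$ with $v<vs$. For such $v$, its restriction to
$H_v$ is therefore the map \eqref{Eq:wall}.

Let $R_+$ be the part of $R$ of positive degree. Each $H_w$ is
finite-dimensional, so by the graded Nakayama lemma it is enough to show that
$H_w\subseteq R_+\cE$ for all but finitely many $w$. Suppose that this fails
for distinct elements $w_0,w_1,w_2,\dots$.

For a root $\alpha$, let $n_\alpha(w)$ be the number of affine roots $\alpha+m$
that are positive on $\Delta$ and negative on $w\Delta$. Among the roots
$\alpha+m$ positive on $\Delta$, these are the $n_\alpha(w)$ of lowest level.
Passing to a subsequence, we may assume that all $w_j$ have the same image in
$\ov W$, and that each sequence $j\mapsto n_\alpha(w_j)$ is constant or
strictly increasing.

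Fix $j>2c$, and write $w_{j+1}=w_j\la$ with $1\ne\la\in\La$. Every wall that
separates $\Delta$ from $w_j\Delta$ also separates it from $w_{j+1}\Delta$.
Hence $l(w_{j+1})=l(w_j)+l(\la)$. If a wall $\alpha+m=0$ separates $w_j\Delta$
from $w_{j+1}\Delta$, then $n_\alpha$ is strictly increasing along the
sequence, so $m\ge n_\alpha(w_j)\ge j>2c$. Apply Proposition~\ref{P:wall} at
each letter of a reduced word for $\la$. We find that
$\la^{-1}z^{l(\la)}\in R_+$ maps $H_{w_j}$ onto $H_{w_{j+1}}$, a
contradiction.
\end{proof}

\begin{Thm}\label{T:fg}
Let $\Si_n=W_{J'}\tW^{\le n}W_J$. Then $\bigoplus_nH(\Si_n)$ is a finitely
generated $R$-module.
\end{Thm}

\begin{proof}
For $j\ge0$ put $\Si^j_n=\Si_n\cap\tW^{\le n+j}$ and
$\cN^j=\bigoplus_nH(\Si^j_n)$. For large $j$ we have
$\Si^j_\bullet=\Si_\bullet$. We show by induction that each $\cN^j$ is finitely
generated.

Since $\Si^0_n=\tW^{\le n}$, the sequence \eqref{Eq:exact} embeds
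$\cN^0/z\cN^0$ in $\cE$. So this quotient is finitely generated, and so is
$\cN^0$ by the graded Nakayama lemma. For $j>0$ we have an exact sequence of
$R$-modules
\[
\cN^{j-1}\to\cN^j\to\bigoplus_nH(\Si^j_n,\Si^{j-1}_n).
\]
The degree $n$ part of the last module is the sum of the $H_w$ with $w\in\Si_n$
and $l(w)=n+j$. Up to a shift, that module is thus a submodule of $\cE$. As $R$
is Noetherian, $\cN^j$ is finitely generated.
\end{proof}

\section{Completion of the proof}

We return to the setting of the Introduction. Let $\psi$ be the automorphism of
$\La_G$ induced by $u$. It has finite order. Since $T$ is elliptic, it has no
nonzero fixed vectors in $\La$ or in $\La_G/\La_0$. A subscript $\psi$ denotes
coinvariants.

\subsection{Embeddings of the torus}

\begin{Lem}\label{L:emb}
{\rm(a)} The map $\fa\mapsto u_\fa u^{-1}$ induces a bijection from the set of
$G^{\ssc}(F)$-conjugacy classes of embeddings onto $\La_\psi$. Moreover,
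$\langle\ka,\inv(\fa_0,\fa)\rangle=\ka(u_\fa u^{-1})$.

\smallskip
{\rm(b)} Every compact element of $\wt G_\fa$ lies in $G_\fa$.

\smallskip
{\rm(c)} The map $h\mapsto\Ad h\circ\fa$ induces a bijection from
$G^{\ssc}(F)\backslash G(F)/\wt G_\fa$ onto the set of
$G^{\ssc}(F)$-conjugacy classes of embeddings that are $G(F)$-conjugate to
$\fa$.
\end{Lem}

\begin{proof}
(a) The elements of $G^{\ssc}$ that conjugate $\fa_0$ to $\fa$ form a torsor
under $T^{\ssc}$. Since $H^1(F,G^{\ssc})=1$ by \cite{BT}, this identifies the
$G^{\ssc}(F)$-conjugacy classes of embeddings with $H^1(F,T^{\ssc})$. The
torsor has a point $g$ over an unramified extension. The Tate--Nakayama
isomorphism $H^1(F,T^{\ssc})\simeq\La_\psi$ sends it to the class of the image
$\mu$ of $g^{-1}\si(g)$ in $T^{\ssc}(K)/T^{\ssc}(\cO)\simeq\La$. Write
$I_0=I_{\fa_0}$, and denote conjugation by a dot. We may take
$I_\fa=g\cdot I_0$, and then
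\[
w_{I_\fa,\si I_\fa}=w_{I_0,\;g^{-1}\si(g)\cdot\si I_0}=\mu\,w_{I_0,\si I_0}.
\]
So $u_\fa=\mu u$, which gives both assertions.

(b) As $T$ is elliptic and unramified, $T(F)=T(\cO_F)\times\La_0$, where
$\La_0$ is embedded by $\la\mapsto\la(t)$. Hence
$\wt G_\fa=G_\fa\,\fa(T(F))=G_\fa\times\La_0$.

(c) Let $P^{\ssc}_\fa$ be the parahoric subgroup of $G^{\ssc}(K)$ corresponding
to $P_\fa$. The product map $P_\fa^{\ssc}\times T(\cO)\to P_\fa$ is surjective,
and its fibers are $T^{\ssc}(\cO)$-torsors. By Lang's theorem it is surjective
on $\si$-fixed points. So the image $G'$ of $G^{\ssc}(F)$, which is normal in
$G(F)$, satisfies $G'\wt G_\fa=G'\fa(T(F))$. Since $\fa(T(F))$ is the
stabilizer of $\fa$ in $G(F)$, the assertion follows.
\end{proof}

\subsection{Truncated character sums}

We use the following theorem of Harish-Chandra \cite{HC}, which holds in any
characteristic; see also \cite{RS}.

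\begin{Thm}\label{T:hc}
Let $\pi$ be an irreducible admissible representation of $G(F)$, let
$\gm\in G(F)$ be regular semisimple, and let $C\subseteq G(F)$ be a
sufficiently small compact open subgroup, with Haar measure of volume one. Then
$\int_C\pi(g\gm g^{-1})\,dg$ has finite rank, and its trace is the value at
$\gm$ of the character of $\pi$.
\end{Thm}

\begin{Emp}\label{E:induced}
{\bf The induced character.}
Let $f_\fa$ be the character of $\rho_\fa$, extended by zero to $G(F)$. The
space of $\pi_\fa$ is a direct sum of finite-dimensional spaces indexed by
$x\in G(F)/\wt G_\fa$. The diagonal block at $x$ of the operator in
Theorem~\ref{T:hc} has trace $\int_Cf_\fa(x^{-1}g\gm g^{-1}x)\,dg$. As the
operator has finite rank, almost all diagonal blocks are zero. Grouping them
into $C$-orbits gives
\begin{equation}\label{Eq:char}
\chi_\fa(\gm)=\sum_{O\in C\backslash G(F)/\wt G_\fa}\
\Bigl(\sum_{x\in O}f_\fa(x^{-1}\gm x)\Bigr),
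\end{equation}
where almost all inner sums vanish.

If $\Fl_\gm$ is empty, then $\gm$ lies in no parahoric subgroup. In that case
$\chi_\fa(\gm)=0$ by \eqref{Eq:char} and Lemma~\ref{L:emb}(b), and the Main
Theorem holds. From now on we assume that $\Fl_\gm$ is not empty.
\end{Emp}

\begin{Emp}\label{E:trunc}
{\bf Choice of truncations.}

\smallskip
(a) Being compact, $\gm$ fixes a point of the building of $G$ over $F$. So it
normalizes a $\si$-stable parahoric subgroup $Q\subseteq G(K)$. It also lies in
the subgroup generated by the Iwahori subgroups, where $Q$ is its own
normalizer. Hence $\gm\in Q$. Choose an Iwahori subgroup $I$ with
$\gm\in I\subseteq Q$, so that Sections~2 and~3 apply.

\smallskip
(b) For an embedding $\fa$, let $J$ and $J'$ be the types of $P_\fa$ and $Q$.
Both are $\si$-stable. Put $\Si_n=W_{J'}\tW^{\le n}W_J$.

If an ideal $\Si$ is left $W_{J'}$-stable, then $\Fl^\Si$ is $Q$-stable, so it
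does not depend on the choice of $I\subseteq Q$. Therefore
$\si(\Fl^\Si)=\Fl^{\si(\Si)}$. In particular, $\Fl^{\Si_n}$ is the preimage of a
$Q$-stable projective subvariety $\Fl_J^{(n)}\subseteq\Fl_J$ defined over
$\fq$.

\smallskip
(c) By Lang's theorem, $\Fl_J(\fq)=G^{\ssc}(F)/(P_\fa^{\ssc})^\si$. Put
\[
\tau_n(\fa)=\sum_{x\in\Fl_J^{(n)}(\fq)}f_\fa(x^{-1}\gm x).
\]
\end{Emp}

\begin{Lem}\label{L:sums}
The sequence $\tau_n(\fa)$ is eventually constant. If $\tau(\fa)$ denotes its
eventual value, then $\chi_\fa(\gm)=\sum_{\fa'}\tau(\fa')$, with $\fa'$ as in
part~{\rm(b)} of the Main Theorem.
\end{Lem}

\begin{proof}
By Lemma~\ref{L:emb}, the group $G^{\ssc}(F)$ has finitely many orbits on
$G(F)/\wt G_\fa$, and they are indexed by the $\fa'$. Take $C$ inside the open
subgroup $Q\cap G'\wt G_\fa$. Since $G(F)/G'$ is abelian, $C$ preserves each
orbit.

Let $\fa'=\Ad h\circ\fa$, and let $J$ be the type of $P_{\fa'}$. The map
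$x\mapsto xP_\fa x^{-1}$ is a $C$-equivariant bijection from the orbit of $h$
onto $\Fl_J(\fq)$. It matches the terms of \eqref{Eq:char} with those of
$\tau_n(\fa')$. The sets $\Fl_J^{(n)}(\fq)$ are $C$-stable and exhaust
$\Fl_J(\fq)$. So for large $n$ the sum $\tau_n(\fa')$ is the contribution of
this orbit to \eqref{Eq:char}.
\end{proof}

\begin{Prop}\label{P:main}
The space $\bigoplus_iH_i(\Fl_\gm,\cF_\varphi)$ is finitely generated over
$E[\La]$ and $u_\fa$-locally finite, and
\[
\tau(\fa)=\Tr_\gen\bigl(u_\fa,H_*(\Fl_\gm,\cF_\varphi)\bigr).
\]
\end{Prop}

\begin{proof}
{\bf Step 1.}
Replace $I_\fa$ by another Iwahori subgroup $I'\supseteq\fa(T(\cO))$, and put
$y=w_{I',I_\fa}$. This replaces $(\varphi,u_\fa)$ by
$(y\varphi,yu_\fa y^{-1})$. The action of $y$ carries
$H_i(\Fl_\gm,\cF_\varphi)$ to $H_i(\Fl_\gm,\cF_{y\varphi})$ and normalizes
$\La$, so the statement is unchanged. We may thus assume that
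$I_\fa\subseteq P_\fa$. Then $u_\fa=w_{B,\si B}\si\in W_J\si$, where
$B=I_\fa/P_\fa^+\subseteq M_\fa$.

\smallskip\noindent{\bf Step 2.}
The element $u_\fa$ gives a Weil structure on $\pi_{J*}\cF_\varphi$. This Weil
complex is the pullback along $\Fl_{J,\gm}\to[M_\fa/M_\fa]$ of the one in
Theorem~\ref{T:lus}. So its trace at $x\in\Fl_{J,\gm}(\fq)$ is
$f_\fa(x^{-1}\gm x)$. At the other points of $\Fl_J(\fq)$ this expression
vanishes, by Lemma~\ref{L:emb}(b). The Grothendieck--Lefschetz formula on
$\Fl_J^{(n)}\cap\Fl_{J,\gm}$ now gives
\begin{equation}\label{Eq:lef}
\Tr\bigl(u_\fa,H_*(X_{\Si_n},\cF_\varphi)\bigr)=\tau_n(\fa).
\end{equation}

\smallskip\noindent{\bf Step 3.}
The action of $R$ on $\bigoplus_nH(\Si_n)$ preserves the homological degree and
the decomposition of $\cF$. By Theorem~\ref{T:fg}, the $R$-modules
$\cN(i)=\bigoplus_nH_i(X_{\Si_n},\cF_\varphi)$ are finitely generated, and only
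finitely many of them are nonzero.

The group $W_J\rtimes\langle\si\rangle$ acts on $\bigoplus_nH(\Si_n)$
compatibly with its action on $R$. For $y\in W_J$ this is Lemma~\ref{L:word},
applied to $y\la=(y\la y^{-1})y$. For $\si$ it is transport of structure,
by~\ref{E:trunc}(b). So Proposition~\ref{P:average} applies to $\cN(i)$ and
$u_\fa$, with direct limit $H_i(\Fl_\gm,\cF_\varphi)$. It gives the finiteness
assertions. Together with \eqref{Eq:lef}, it also gives
\[
\Tr_\gen\bigl(u_\fa,H_*(\Fl_\gm,\cF_\varphi)\bigr)=\sum_db_d\,\tau_{n-d}(\fa)
\qquad(n\gg0),
\]
where $\sum_db_d=1$. By Lemma~\ref{L:sums}, the right side equals $\tau(\fa)$.
\end{proof}

\subsection{Proof of the Main Theorem}

Put $N_i=H_i(\Fl_\gm,\cF_\varphi)$.

\smallskip\noindent{\bf Step 1.}
Some positive power of $u_\fa$ commutes with $\La_G$. So part~(a) follows from
Proposition~\ref{P:main} and \eqref{Eq:ind}. The first equality in (b) is
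Lemma~\ref{L:sums} combined with Proposition~\ref{P:main}.

\smallskip\noindent{\bf Step 2.}
By that equality, Lemma~\ref{L:emb}(a) and Corollary~\ref{C:fourier},
\begin{equation}\label{Eq:kappa}
\chi^\ka(\gm)=\sum_{\mu\in\La_\psi}\ka(\mu)\Tr_\gen(\mu u,N_*)
=\Tr\bigl(u,H_*(\La,N_*\otimes\ka)\bigr).
\end{equation}
Part~(c) follows by \eqref{Eq:ind} and Shapiro's lemma.

\smallskip\noindent{\bf Step 3.}
The group $\tW_G/\La_G$ permutes the summands of $H_i(\Fl_{G,\gm},\cF)$ simply
transitively. So Shapiro's lemma gives a $u$-equivariant isomorphism
\[
H_j\bigl(\La_G,H_i(\Fl_{G,\gm},\cF_\varphi)\bigr)\simeq
H_j\bigl(\tW_G,H_i(\Fl_{G,\gm},\cF)\bigr).
\]
On the right, $u\in\tW\si$ acts as $\si$. Thus (d) is the case $\ka=1$ of (c).

\smallskip\noindent{\bf Step 4.}
It remains to prove that $\chi_\fa(\gm)$ equals the last term in (b).
Transporting $(T,\theta,\varphi)$ along $\fa$, we may assume that $\fa=\fa_0$.
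Put $\La'=\La_G/\La_0$. The lattice $\La$ embeds in $\La'$, and \eqref{Eq:ind}
gives $H_i(\Fl_{G,\gm},\cF_\varphi)_{\La_0}=\ind_\La^{\La'}N_i$. By
\eqref{Eq:def}, Shapiro's lemma and \eqref{Eq:kappa}, the last term in (b) is
the average of $\chi^\ka(\gm)$ over the characters $\ka$ of
$\La'_\psi\simeq H^1(F,T/Z_0)$. By Hilbert's Theorem~90, the map
$H^1(F,T)\to H^1(F,T/Z_0)$ is injective. So only the embedding with trivial
invariant survives in the average, which therefore equals $\chi_{\fa_0}(\gm)$.
\qed

\appendix

\section{The generalized trace}

\subsection{Construction}

Let $\La$ be a lattice, and let $\psi$ be an automorphism of finite order $e$
with $\La^\psi=0$. The eigenvalues of $\psi$ are $-1$ or come in complex
conjugate pairs, so $\det(1-\psi)$ is positive and equals $|\La_\psi|$. Form
$\La\rtimes\langle u\rangle$, where $u$ has infinite order and acts by $\psi$.
We extend each character $\ka$ of $\La_\psi$ to this group by $\ka(u)=1$.

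By a {\em module} we mean a representation of $\La\rtimes\langle u\rangle$ that
is finitely generated over $E[\La]$ and $u$-locally finite. The three
properties below are those by which \cite{BV1} characterizes the generalized
trace.

\begin{Prop}\label{P:gen}
There is a unique $E$-valued function $N\mapsto\Tr_\gen(u,N)$ on modules that

{\rm(i)} is additive in short exact sequences;

{\rm(ii)} equals $\Tr(u,N)$ when $N$ is finite-dimensional;

{\rm(iii)} is multiplied by $a$ when the action of $u$ is multiplied by
$a\in E^\times$.

\noindent It is given by
\begin{equation}\label{Eq:def}
\Tr_\gen(u,N)=\frac1{|\La_\psi|}\sum_{\ka:\La_\psi\to E^\times}
\Tr\bigl(u,H_*(\La,N\otimes\ka)\bigr).
\end{equation}
\end{Prop}

\begin{proof}
The right side of \eqref{Eq:def} satisfies (i) and (iii). To check (ii) we may
take $N$ irreducible. Then $N$ is a sum of weight spaces of $\La$, whose weights
form one $\psi$-orbit. Recall that $\La$ has no homology with coefficients in a
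nontrivial character. If the orbit has more than one element, both sides of
(ii) vanish. If it is $\{\xi\}$, then only $\ka=\xi^{-1}$ contributes. Its term
is $\det(1-\psi)\Tr(u,N)$, because $H_j(\La,E)=\bigwedge^j(\La\otimes E)$. This
proves (ii).

For uniqueness, let $V$ be a finite-dimensional representation of
$\langle\psi\rangle$ with $V^\psi=0$, equipped with an equivariant linear map to
$E[\La]$. The Koszul complex $\bigwedge^\bullet V\otimes N$ is a complex of
modules, where $\La$ acts on the second factor and $u$ acts on both. If its
homology is finite-dimensional, then (i)--(iii) give
\begin{equation}\label{Eq:koszul}
\det(1-\psi,V)\,\Tr_\gen(u,N)
=\Tr\bigl(u,H_*({\textstyle\bigwedge^\bullet}V\otimes N)\bigr).
\end{equation}
The determinant is nonzero. Take $V$ to be the span in $E[\La]$ of the elements
$\la-\psi(\la)$, for $\la$ in a finite $\psi$-stable generating set of $\La$.
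Then $V^\psi=0$. The Koszul homology is finitely generated over
$E[\La]/(V)=E[\La_\psi]$, so it is finite-dimensional. Hence \eqref{Eq:koszul}
determines $\Tr_\gen(u,N)$.
\end{proof}

For $\mu\in\La$ we have $(\mu u)^e=u^e$. So every module is also $\mu u$-locally
finite, and $\Tr_\gen(\mu u,N)$ is defined.

\begin{Cor}\label{C:fourier}
The number $\Tr_\gen(\mu u,N)$ depends only on the class of $\mu$ in
$\La_\psi$. For every character $\ka$ of $\La_\psi$,
\[
\Tr\bigl(u,H_*(\La,N\otimes\ka)\bigr)
=\sum_{\mu\in\La_\psi}\ka(\mu)\Tr_\gen(\mu u,N).
\]
\end{Cor}

\begin{proof}
The extension of $\ka$ that is trivial on $\mu u$ takes the value
$\ka(\mu)^{-1}$ on $u$, and $\La$ acts trivially on its own homology. So
\eqref{Eq:def} for $\mu u$ reads
\[
\Tr_\gen(\mu u,N)=\frac1{|\La_\psi|}\sum_\ka\ka(\mu)^{-1}
\Tr\bigl(u,H_*(\La,N\otimes\ka)\bigr).
\]
Now apply Fourier inversion on $\La_\psi$.
\end{proof}

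\subsection{Graded modules}

Let $\La$ and $R$ be as in~\ref{E:rees}. Suppose that $\psi$ preserves the
length, so that it acts on $R$. In the next statement $z$ need not act
injectively.

\begin{Prop}\label{P:average}
There are finitely many constants $b_d\in E$, with $\sum_db_d=1$, that have the
following property. Let $\cN$ be a finitely generated graded $R$-module. Let
$u$ be a degree-preserving linear automorphism of $\cN$ with
$u(ax)=\psi(a)u(x)$ for $a\in R$ and $x\in\cN$. Then the direct limit $N$ of the
$\cN_n$ under multiplication by $z$ is a module, and
\[
\Tr_\gen(u,N)=\sum_db_d\Tr(u,\cN_{n-d})\qquad\text{for all large }n.
\]
\end{Prop}

\begin{proof}
The space $N=\cN/(z-1)\cN$ is finitely generated over $E[\La]$. It is
$u$-locally finite because each $\cN_n$ is finite-dimensional.

Choose a finite $\psi$-stable set of monomials of positive degree that
generates $R$. Let $V=\bigoplus_dV_d\subseteq R$ be the span of the elements
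$a-\psi(a)$, for $a$ in this set. Then $V^\psi=0$. Define the $b_d$ by the
polynomial identity
\[
\det(1-\psi,V)\sum_db_dx^d=\prod_d\det(1-x^d\psi,V_d).
\]
Setting $x=1$ gives $\sum_db_d=1$.

Each generator $a=\la z^d$ satisfies
$a^e\equiv\prod_{j=0}^{e-1}\psi^j(a)=z^{de}$ modulo $(V)$, because
$\La^\psi=0$. So $R/(V)$ is finite over $E[z]$. The homology of the graded
Koszul complex $\bigwedge^\bullet V\otimes\cN$ is finitely generated over
$R/(V)$, hence over $E[z]$. Thus $z$ acts bijectively on it in large degrees.
Since direct limits are exact, its part of large degree $n$ is isomorphic to
$H_*(\bigwedge^\bullet V\otimes N)$, where $V$ maps to $E[\La]$ by $z\mapsto1$.
In particular, the latter homology is finite-dimensional.

Taking the alternating trace of $u$ on the degree $n$ part of the graded
complex, we get
\[
\det(1-\psi,V)\sum_db_d\Tr(u,\cN_{n-d})
=\Tr\bigl(u,H_*({\textstyle\bigwedge^\bullet}V\otimes N)\bigr).
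\]
Comparison with \eqref{Eq:koszul} completes the proof.
\end{proof}

\end{document}
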